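\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\vnat}{v_{\mathrm{nat}}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ac}{ac}

\begin{document}

\begin{abstract}
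Krapp, Kuhlmann and Leh\'ericy proved that the Shelah--Hasson Conjecture for ordered fields is equivalent to the assertion that all strongly NIP ordered fields are almost real closed. We give an elementary proof, in which each implication comes from one explicit formula defining a convex valuation. The tools are Hensel's Lemma and Newton's iteration; no externally definable sets and no structure theory of strongly NIP fields are needed. We also give short proofs of their definability criterion for henselian valuations and of their characterisation of strongly NIP almost real closed fields.
\end{abstract}

\title[Strongly NIP Ordered Fields and Explicit Valuations]{On Strongly NIP Ordered Fields and Explicitly Defined Convex Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We write $\Lr$ for the ring language $\{+,-,\cdot,0,1\}$ and $\Lor$ for its expansion by $<$. Definitions and interpretations may use parameters. An ordered field $(K,<)$ is \textbf{almost real closed} (with respect to $v$ and $G$) if it carries a henselian valuation $v$, possibly trivial, with real closed residue field and value group $G$.

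In \cite{kkl}, Krapp, Kuhlmann and Leh\'ericy consider two versions of the Shelah--Hasson Conjecture for ordered fields.

\begin{conjecture}\label{conj:def}
A strongly NIP ordered field which is not real closed carries a non-trivial $\Lor$-definable henselian valuation.
\end{conjecture}

\begin{conjecture}\label{conj:arc}
All strongly NIP ordered fields are almost real closed.
\end{conjecture}

Their main theorem \cite[Theorem~7.2]{kkl}, published in \cite{kkl2}, states that the two conjectures are equivalent. The only proof known to us is theirs, and it quotes a substantial result in each direction. To derive Conjecture~\ref{conj:arc}, they pass, following \cite{hhj}, to the residue field of the finest henselian valuation. This valuation need not be definable. They therefore need the theorem that strong NIP survives the expansion by all externally definable sets, which rests on Shelah's quantifier elimination for this expansion (cf.\ \cite{shelah2,onshuus}). For the converse they use a definability theorem for strongly NIP henselian fields \cite[Proposition~5.5]{hh}.

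We prove the equivalence (Theorem~\ref{thm:main}) without either result. The main point is that the finest henselian valuation can be replaced by a definable one. If $K$ is not almost real closed, then some polynomial $f$ has approximate simple zeros, but no zero, in some interval $I$. Newton's iteration squares the error, and so
\[
\{x\in K\mid \exists a\in I\ \ |xf(a)|\leq 1\}
\]
is a valuation ring. Its residue field is not real closed and has no non-trivial henselian valuation (Proposition~\ref{prop:newton}). Thus any counterexample to Conjecture~\ref{conj:arc} interprets a counterexample to Conjecture~\ref{conj:def}. The other direction is a few lines about $n$-th powers (Proposition~\ref{prop:powers}). All we use about strong NIP is that it is preserved under interpretations.

The ingredients have precedents. That the quality of approximations to an element of the henselisation is governed by a convex subgroup is due to F.-V.~Kuhlmann \cite{fvk}. The corresponding coarsening appears in the henselianity proofs for weakly o-minimal and for dp-minimal fields \cite{mms,jsw}. Reciprocals of values of a polynomial without residual zeros are used to define valuation rings in \cite[Lemma~2.1]{fehm}. The valuations in Proposition~\ref{prop:powers} and their definability are known from \cite{delon} (see also \cite{jk}); we only give a direct verification. We have not found Proposition~\ref{prop:newton} in the literature.

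Section~\ref{sec:prelim} collects textbook facts. \emph{The whole proof of the main theorem is in Subsections~\ref{sec:arc} and~\ref{sec:equiv}.} The remaining two subsections treat the other principal results of \cite{kkl} and are not needed for it. In Subsection~\ref{sec:def} we obtain the definability criterion \cite[Theorem~4.5]{kkl} from two formulas (Theorem~\ref{thm:defval}). In Subsection~\ref{sec:char} we prove the characterisation of strongly NIP almost real closed fields \cite[Theorem~6.16]{kkl} (Theorem~\ref{thm:arcf}). There we quote Pas's quantifier elimination, but no transfer theorem for strong NIP. Section~\ref{sec:conclusion} contains a generalisation and a question.

\section{General Preliminaries}\label{sec:prelim}

Our references are \cite{engler} for valuations and \cite{simon} for NIP theories. We set $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. A valuation $v$ on $K$ has valuation ring $\OO_v$, maximal ideal $\MM_v$, value group $vK$ and residue field $Kv$. Residues of elements and of polynomials are marked by a bar.

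A valuation $v$ on an ordered field $(K,<)$ is \textbf{convex} if $\OO_v$ is convex. In that case $\MM_v$ is convex, $Kv$ inherits an ordering, and $v(x)>v(y)$ implies $|x|<|y|$. The finest convex valuation is the \textbf{natural valuation} $\vnat$, whose ring is the convex hull of $\Z$. Its residue field is archimedean, so we regard it as a subfield of $\R$. Its residue map is then the \textbf{standard part} $\st$, which we apply to polynomials coefficientwise.

\begin{fact}\label{fact:hensel}
\emph{(See \cite[Sections~4.1 and~4.3]{engler}.)} Let $v$ be a valuation on an ordered field $(K,<)$.
\begin{enumerate}
\item The valuation $v$ is henselian if and only if, for all $f\in\OO_v[X]$, every simple zero of $\ol f$ in $Kv$ is the residue of a zero of $f$ in $\OO_v$.
\item If $v$ is henselian, then it is convex and all its coarsenings are henselian.
\item If $v$ is henselian, $Kv$ is real closed and $vK$ is divisible, then $K$ is real closed.
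\end{enumerate}
\end{fact}

\begin{fact}\label{fact:interpret}
\emph{(See \cite[Observation~1.4]{shelah}.)} A structure interpretable in a strongly NIP structure is strongly NIP.
\end{fact}

\begin{lemma}\label{lem:ring}
Let $R=-R$ be a convex subset of an ordered field which contains $2$ and is closed under squaring. Then $R$ is a valuation ring.
\end{lemma}

\begin{proof}
For $x,y\in R$ and $m=\max\{2,|x|,|y|\}$, both $|x+y|$ and $|xy|$ are at most $m^2\in R$. So $R$ is a ring. It is a valuation ring because it contains $[-1,1]$.
\end{proof}

\section{Definable Convex Valuations}

\subsection{$\Lor$-definability}\label{sec:def}

The following theorem was proved in \cite{kkl} for henselian valuations by means of the Ax--Kochen--Ershov Principle. It was proved directly for convex valuations in \cite[Theorem~3.1]{djkk}. We shorten the latter proof by using existential formulas in place of stabilisers of cuts.

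\begin{theorem}\label{thm:defval}
A convex valuation $v$ on an ordered field $(K,<)$ is $\Lor$-definable in each of the following cases.
\begin{enumerate}
\item The group $vK$ has a least positive element.
\item The group $vK$ is not closed in its divisible hull.
\item The field $Kv$ is not closed in its real closure.
\end{enumerate}
In the first two cases one parameter suffices.
\end{theorem}

\begin{proof}
Let $G=vK$. In cases (1) and (2) there is a coset $\gamma+nG$ which omits $0$ and meets $(0,g]$ for every $g>0$. In case (1), take $n=2$ and the least positive $\gamma$. In case (2), take a limit point $-\gamma/n\notin G$ of $G$, with its sign chosen so that $G$ approaches it from above. Let $v(b)=\gamma$. Then
\[
\MM_v=\{y\in K\mid \exists z\ \ y^2\leq|bz^n|<1\}.
\]
Indeed, $bz^n$ is never a unit, so $|bz^n|<1$ implies $bz^n\in\MM_v$. This gives $\supseteq$. For $0\neq y\in\MM_v$, any $z$ with $0<v(bz^n)\leq v(y)$ is a witness. Finally, $\OO_v$ consists of $0$ and all $x\neq0$ with $1/x\notin\MM_v$.

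In case (3), let $f\in\OO_v[X]$ be a monic lift of the minimal polynomial of a limit point $\rho\notin Kv$. Then
\[
\OO_v=\{x\in K\mid \exists a\ \ |xf(a)|\leq1\}.
\]
Indeed, $v(f(a))\leq0$ for all $a\in K$, since $f$ is monic and $\ol f$ has no zero in $Kv$. This gives $\supseteq$. For $x\in\OO_v$, any $a\in\OO_v$ with $\ol a$ close enough to $\rho$ is a witness.
\end{proof}

\subsection{Almost Real Closed Fields}\label{sec:arc}

For an ordered field $(K,<)$ and $n\in\N$, consider the $\Lor$-definable set
\[
R_n=\{x\in K\mid \text{every $y$ with $1\leq y\leq|x|$ is an $n$-th power in $K$}\}.
\]

\begin{proposition}\label{prop:powers}
Let $(K,<)$ be almost real closed with respect to $v$. Then each $R_n$ is a henselian valuation ring containing $\OO_v$. If $K$ is not real closed, then $R_n\neq K$ for some $n$.
\end{proposition}

\begin{proof}
By Hensel's Lemma, positive units of $\OO_v$ are $n$-th powers. Hence $\OO_v\subseteq R_n$. Clearly $R_n=-R_n$ is convex. It is closed under squaring, because for $x\geq1$ every element of $[1,x^2]$ is a product of two elements of $[1,x]$. By Lemma~\ref{lem:ring} it is a valuation ring, and it is henselian because it contains $\OO_v$. If $K$ is not real closed, then $vK$ is not divisible. So some $x>1$ is not an $n$-th power for some $n$, and then $x\notin R_n$.
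\end{proof}

The next proposition is the key step. The valuation it provides may be trivial, and it is not claimed to be henselian.

\begin{proposition}\label{prop:newton}
Let $(K,<)$ be an ordered field which is not almost real closed. Then there is an $\Lor$-definable convex valuation $w$ on $K$ such that $Kw$ is not real closed and has no non-trivial henselian valuation.
\end{proposition}

\begin{proof}
Let $\OO$ and $\MM$ be the ring and the ideal of $\vnat$. There are $f\in\OO[X]$ and a simple zero $\rho\in\R$ of $\st f$ which is not the standard part of any zero of $f$. If $\vnat$ is not henselian, this is just a failure of Hensel's Lemma. Otherwise $\st(\OO)$ is not real closed, so some $\rho\in\R\setminus\st(\OO)$ is algebraic over it, and we lift the minimal polynomial of $\rho$.

Choose rationals $r<\rho<s$ such that $\st f'$ has no zero in the real interval $[r,s]$, and let $I=\{a\in K\mid r\leq a\leq s\}$. On $[r,s]$, the function $\st f$ is strictly monotone and vanishes only at $\rho$. Hence $f(r)f(s)<0$, and for all $a\in I$ we have
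\begin{equation}\label{eq:I}
f(a)\neq0,\qquad f'(a)\in\OO^\times,\qquad f(a)\in\MM\ \Rightarrow\ a+\MM\subseteq I.
\end{equation}
Set
\[
R=\{x\in K\mid \exists a\in I\ \ |xf(a)|\leq1\}.
\]

\emph{The set $R$ is a valuation ring.} Clearly $R=-R$ is convex, and rationals $a$ close to $\rho$ show that $\OO\subseteq R$. By Lemma~\ref{lem:ring}, it remains to show that $x^2\in R$ for $x\in R\setminus\OO$. Let $a$ be a witness for $x$. Then $f(a)\in\MM$, so $a_1=a-f(a)/f'(a)$ lies in $I$ by \eqref{eq:I}. Taylor's formula gives $f(a_1)\in f(a)^2\OO$. A second such step gives $a_2\in I$ with $f(a_2)\in f(a)^4\OO$. Thus $|f(a_2)|\leq f(a)^2$, and $a_2$ is a witness for $x^2$.

So $R=\OO_w$ for a definable convex valuation $w$. For $a\in I$ we have $1/f(a)\in R$ by the definition of $R$, whence
\begin{equation}\label{eq:nozero}
f(a)\notin\MM_w\quad\text{for all }a\in I.
\end{equation}

\emph{The field $Kw$ is not real closed.} The reduction of $f$ modulo $\MM_w$ changes sign between $r$ and $s$, but by \eqref{eq:nozero} it has no zero between them.

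\emph{The field $Kw$ has no non-trivial henselian valuation.} Such a valuation would be convex, so its ring would pull back to a convex valuation ring $\OO_u\subsetneq R$ of $K$. Take $x\in R\setminus\OO_u$ with witness $a$. Then $f(a)\in\MM_u\subseteq\MM$ and $f'(a)\in\OO_u^\times$. Hensel's Lemma in $Kw$ yields $b\in a+\MM_u$ with $f(b)\in\MM_w$. By \eqref{eq:I} we have $b\in I$, contradicting \eqref{eq:nozero}.
\end{proof}

\section{Strongly NIP Ordered Fields}

\subsection{Equivalence of the Conjectures}\label{sec:equiv}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:def} holds if and only if Conjecture~\ref{conj:arc} holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:powers}, Conjecture~\ref{conj:arc} implies Conjecture~\ref{conj:def}. Conversely, let $(K,<)$ be strongly NIP but not almost real closed, and take $w$ from Proposition~\ref{prop:newton}. Then $(Kw,<)$ is interpretable in $(K,<)$ and therefore strongly NIP. So it is a counterexample to Conjecture~\ref{conj:def}.
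\end{proof}

\subsection{Strongly NIP Almost Real Closed Fields}\label{sec:char}

In this subsection, $(K,<)$ is almost real closed with respect to $v$ and $G$. Let $U$ be the group of positive units of $\OO_v$. It is a non-trivial divisible convex subgroup of the ordered multiplicative group $K^{>0}$, and $-v$ identifies $K^{>0}/U$ with $G$. Divisible subgroups are direct summands, so $K^{>0}\cong G\oplus U$, where $\oplus$ denotes the lexicographic sum. Since positive units are $n$-th powers, a positive element is an $n$-th power exactly when its value lies in $nG$. Hence
\begin{equation}\label{eq:Rn}
R_n=\OO_v\cup\{x\in K\setminus\OO_v\mid [0,-v(x)]\subseteq nG\}.
\end{equation}

We first recover the theory of $G$ inside $(K,<)$, even when $v$ is not definable. The case distinction is the one governing definability in \cite[Theorem~4.4]{delon}. We use two classical facts: all non-trivial divisible ordered abelian groups are elementarily equivalent, and $A\equiv A'$ and $B\equiv B'$ imply $A\oplus B\equiv A'\oplus B'$. (For the latter, play the Ehrenfeucht--Fra\"iss\'e game in each coordinate.)

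\begin{lemma}\label{lem:group}
The ordered group $G$ is elementarily equivalent to one which is interpretable in $(K,<)$.
\end{lemma}

\begin{proof}
If $\OO_v=R_n$ for some $n$, then $G$ itself is interpretable. Otherwise, by \eqref{eq:Rn}, for each $n$ there is $g>0$ with $[0,g]\subseteq nG$. By compactness, in some $G^*\equiv G$ one element $g>0$ works for all $n$. The convex subgroup $D$ generated by $g$ is divisible, since its positive elements are finite sums of elements of $[0,g]$. So $G^*\cong H\oplus D$ for $H=G^*/D$. As $D\equiv D\oplus U$, we obtain
\[
G\equiv H\oplus D\equiv H\oplus D\oplus U\equiv G\oplus U\cong K^{>0}.\qedhere
\]
\end{proof}

For the other direction we need the following standard description of strong NIP. A \textbf{row} is a sequence of finite tuples indexed by $\N_0$.

\begin{fact}\label{fact:rows}
\emph{(See \cite[Chapter~4]{simon}.)} Let $T$ be a complete theory.
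\begin{enumerate}
\item If $T$ is strongly NIP, then for any mutually indiscernible rows and any element $b$ in a model of $T$, all but finitely many of the rows are indiscernible over $b$.
\item If $T$ is not strongly NIP, then there are formulas $\varphi_t$ and, in some model of $T$, an element $b$ and mutually indiscernible rows $(a_{t,i})_{i}$ such that
\begin{equation}\label{eq:pattern}
\varphi_t(b,a_{t,0})\wedge\neg\varphi_t(b,a_{t,1})\quad\text{for all }t\in\N_0.
\end{equation}
\item The theory of real closed fields is strongly NIP.
\end{enumerate}
\end{fact}

An \textbf{angular component map} is a multiplicative map $\ac\colon K\to Kv$ which vanishes exactly at $0$ and agrees with the residue map on units.

\begin{fact}\label{fact:pas}
\emph{(See \cite[Theorem~4.1]{pas}.)} In a henselian valued field of residue characteristic $0$ with an angular component map, every formula in field variables $z$ is equivalent to a Boolean combination of formulas
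\[
\psi\big((\ac p(z))_{p\in P}\big)\quad\text{and}\quad\theta\big((v(p(z)))_{p\in P}\big).
\]
Here $P\subseteq\Z[z]$ is finite, $\psi$ is a formula of the residue field, and $\theta$ is a formula of the ordered value group with $\infty$ adjoined.
\end{fact}

The next result is a case of a transfer theorem going back to \cite{shelah}, which \cite{kkl} quotes through \cite{hhj}. The strategy of reducing to one centre follows \cite{cs}, and averaging over conjugates is a device of Ax \cite{ax}. Together they make a cell decomposition unnecessary.

\begin{proposition}\label{prop:transfer}
If $G$ is strongly NIP, then so is $(K,<)$.
\end{proposition}

\begin{proof}
The splitting of $K^{>0}$ gives a homomorphism $\sigma\colon G\to K^{>0}$ with $v\circ\sigma=\mathrm{id}$. For $x\neq0$, let $\ac x$ be the residue of $x/\sigma(v(x))$. Then $x>0$ if and only if $\ac x$ is a non-zero square. It thus suffices to show that the field $K$ with the relations $v(x)\leq v(y)$ and $\ac x=\ac y$ is strongly NIP.

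Suppose not. After passing to an elementary extension, we have $b$, $a_{t,i}$ and $\varphi_t$ as in \eqref{eq:pattern}. Let $P_t$ be a finite set of polynomials for $\varphi_t(X,y)$ as in Fact~\ref{fact:pas}, enlarged so as to contain $X$. Let $Q_t$ be the set of non-zero polynomials $p(X,a_{t,i})$ with $p\in P_t$ and $i\in\{0,1\}$.

Extend $v$ to the algebraic closure of $K$. Among the zeros of members of $Q_t$, choose $\alpha_t$ with $\delta_t=v(b-\alpha_t)$ maximal. Let $c_t\in K$ be the arithmetic mean of the conjugates of $\alpha_t$ over $K$. By henselianity, $v(b-\alpha)=\delta_t$ for every conjugate $\alpha$. As the residue characteristic is $0$, it follows that
\[
v(b-c_t)\geq\delta_t.
\]
The members of $Q_t$ have only finitely many monic factors. Hence $c_t$ is algebraic over row $t$ in the model theoretic sense, and so definable over it because $K$ is ordered. The other rows are therefore mutually indiscernible over $c_t$.

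\emph{All $\delta_t$ are equal.} Suppose that $\delta_t<\delta_s$. For every zero $\alpha$ of any $q\in Q_t$ we have $v(b-c_s)>v(b-\alpha)$, that is, $v\big(\frac{c_s-\alpha}{b-\alpha}-1\big)>0$. So $q(c_s)/q(b)\in1+\MM_v$, and $q(c_s)$ and $q(b)$ have the same value and the same angular component. By Fact~\ref{fact:pas}, we get $\varphi_t(c_s,a_{t,0})\wedge\neg\varphi_t(c_s,a_{t,1})$. But row $t$ is indiscernible over $c_s$, a contradiction.

\emph{One centre serves all rows.} Let $c=c_0$ and $d=b-c$. Then $d\neq0$, since row $1$ is indiscernible over $c$ but not over $b$. For $q\in Q_t$, write
\[
q(c+X)=\sum_j q_jX^j=\lambda\prod_\alpha\big(X+(c-\alpha)\big).
\]
Since $v(d)\geq\delta_0=\delta_t\geq v(b-\alpha)$, we also have $v(c-\alpha)\geq v(b-\alpha)$. Multiplying out at $X=d$ shows that $v(q_jd^j)\geq v(q(b))$ for all $j$. So there is no cancellation in $q(b)=\sum_jq_jd^j$, and
\begin{equation}\label{eq:taylor}
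v(q(b))=\min_j\big(v(q_j)+jv(d)\big),\qquad \ac q(b)=\sum_{j\in J}\ac(q_j)\ac(d)^j,
\end{equation}
where $J$ is the set of indices attaining the minimum. These equations also hold for $q=0$.

For $t\geq1$ and $i\in\N_0$, let $e_{t,i}$ list the coefficients of the polynomials $p(c+X,a_{t,i})$ with $p\in P_t$. The rows $(v(e_{t,i}))_i$ are mutually indiscernible in the value group; entries equal to $\infty$ are constant along a row and may be ignored. Likewise, the rows $(\ac e_{t,i})_i$ are mutually indiscernible in the residue field. Both structures are strongly NIP. Hence, for some $t\geq1$, the first row is indiscernible over $v(d)$ and the second over $\ac d$.

For this $t$ and each $p\in P_t$, the set $J$ in \eqref{eq:taylor} is the same for $i=0$ and $i=1$. So by \eqref{eq:taylor}, the type of $(v(p(b,a_{t,i})))_{p\in P_t}$ in the value group is the same for $i=0$ and $i=1$, and so is the type of $(\ac p(b,a_{t,i}))_{p\in P_t}$ in the residue field. By Fact~\ref{fact:pas}, this contradicts \eqref{eq:pattern}.
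\end{proof}

\begin{theorem}\label{thm:arcf}
An ordered field which is almost real closed with respect to $G$ is strongly NIP exactly when $G$ is strongly NIP.
\end{theorem}

\begin{proof}
Strong NIP depends only on the complete theory, so Lemma~\ref{lem:group} and Fact~\ref{fact:interpret} give one direction. The other is Proposition~\ref{prop:transfer}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies to any class of ordered fields which contains the ordered residue fields of all definable convex valuations on its members. So the theorem remains true with NIP or $\mathrm{NTP}_2$ in place of strongly NIP. The class need not be closed under naming convex sets.
\end{remark}

\begin{remark}
The rings in Proposition~\ref{prop:powers} can be defined without the ordering. Let $W$ be the set of $n$-th powers and their negatives, and let $S=\{z\notin W\mid 1+z\in W\}$. Then $S$ consists of the elements whose value is positive and lies outside $nG$, apart from $0$. So \eqref{eq:Rn} gives
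\[
R_n=\{0\}\cup S\cup\{x\in W\mid xS\subseteq S\}.
\]
Hence Theorem~\ref{thm:main} also holds with $\Lr$-definability in Conjecture~\ref{conj:def}.
\end{remark}

Nothing here decides the two conjectures themselves. We also leave open whether the ordering is needed in the key step.

\begin{question}
Can the valuation $w$ in Proposition~\ref{prop:newton} always be chosen to be $\Lr$-definable?
\end{question}

\end{document}
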